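# A short proof of the Fillastre–Smith theorem on constant curvature surfaces in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract:** Fillastre and Smith proved that affine deformations of closed surface groups are parametrised, real-analytically, by the metrics of two invariant convex surfaces of given constant curvatures in Minkowski space, one in the future and one in the past. We give a direct proof, based on the difference of the two surfaces. Properness follows from an inequality for convex plane curves, and infinitesimal rigidity from Stokes' Theorem. Neither minimal Lagrangian maps nor Weil–Petersson geometry are required.

**Classification AMS:** 30F60, 53C50

## 1 - Overview.

Let $S$ be a closed, connected, oriented surface of genus at least $2$. By the work [13] of Mess, an affine deformation of a Fuchsian representation of $\pi_1(S)$ determines two flat spacetimes, one future-complete and one past-complete. By the work [2] of Barbot, Béguin & Zeghib, each contains exactly one convex Cauchy surface of any given constant negative curvature. In [10], Fillastre & Smith showed that the marked metrics of these two surfaces may be prescribed freely, and that they determine the affine deformation.

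Their proof is variational, and rests on two substantial results. The first is the existence and uniqueness of minimal Lagrangian maps between hyperbolic surfaces, which is needed to define a functional over Teichmüller space. The second, due to Bonsante, Mondello & Schlenker [6], is that this functional is proper and strictly convex for the Weil–Petersson metric. Smith [16] extended the existence and uniqueness statement to variable curvature, and Fillastre & Prosanov [9] treated polyhedral surfaces, in both cases by establishing the Weil–Petersson convexity of a similar functional. Infinitesimal rigidity of the pair of surfaces was then deduced from [16] by Prosanov & Schlenker in [14].

Other methods have recently appeared for curved ambient spaces. Prosanov, Schlenker & Smith [15] prove rigidity in the anti de Sitter case using the Pogorelov transform, an analysis at infinity and the Poincaré–Hopf theorem. Dular & Schlenker [7] reprove it in the hyperbolic case by integrating by parts over the compact $3$-manifold which the surfaces bound. In Minkowski space there is no such manifold.

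In this note we parametrise both surfaces by their common normal and subtract one from the other. The translation part of the holonomy cancels, so that the support function $f$ of the difference is a function over $S$, and it is positive. We use this function twice.

1. Its minimum controls the whole holonomy in terms of the two metrics. This gives properness.
2. It serves as the weight in an integral formula all of whose terms have the same sign. This gives infinitesimal rigidity.

The theorem then follows from the simple connectivity of Teichmüller space. Besides the results of Mess and of Barbot, Béguin & Zeghib, which are needed to state it, we use only classical Teichmüller theory and standard elliptic theory.

The overall scheme is the continuity method of Weyl and Alexandrov. The use of rotation fields comes from the proof by Blaschke [4] and Weyl [18] of the rigidity of ovaloids, and part of our integral formula is the second variation of the covolume studied by Fillastre in [8]. To our knowledge, the length inequality (4) and the integral formula (12) for a pair of surfaces are new.

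## 2 - Definitions and statement of result.

Denote $\Gamma:=\pi_1(S)$ and $G:=\mathrm{SO}_0(2,1)\ltimes\mathbb R^{2,1}$, and view $\mathbb H^2$ as the set of future unit timelike vectors of $\mathbb R^{2,1}$. An *affine deformation* is a homomorphism $\theta:\Gamma\to G$, written $\theta(\gamma)p=\rho(\gamma)p+\tau(\gamma)$, whose linear part $\rho$ is the holonomy of a hyperbolic metric on the oriented surface $S$. The conjugacy classes of affine deformations form a real-analytic manifold, which identifies with the tangent bundle of the Teichmüller space $\mathrm T[S]$ (see [11]). In particular, this manifold is connected and has the same dimension as $\mathrm T[S]\times\mathrm T[S]$.

Mess [13] (see also [5]) identifies this manifold with the space $\mathrm{GHMC}_0[S]$ of marked, globally hyperbolic, maximal, Cauchy compact Minkowski spacetimes with Cauchy surface $S$. As in [10], each such spacetime $M$ is understood to have a future-complete component $M_+$ and a past-complete component $M_-$, with the same holonomy $\theta$. The locally strictly convex Cauchy surfaces of $M_\pm$ are precisely the quotients of the $\theta$-equivariant spacelike immersions $\tilde S\to\mathbb R^{2,1}$ for which $\pm A$ is positive definite. Here the shape operator $A$ is the derivative of the future unit normal. The curvature of such a surface is $-\mathrm{Det}(A)$.

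Barbot, Béguin & Zeghib [2] show that, for all $k_\pm<0$, the component $M_\pm$ contains a unique smooth, locally strictly convex Cauchy surface $\Sigma_\pm$ of constant curvature $k_\pm$. If $g_\pm$ denotes its metric, then $|k_\pm|g_\pm$ is a marked hyperbolic metric, and we set
$$\Phi(k_+,k_-,M):=\big([\,|k_+|g_+],[\,|k_-|g_-]\big).$$

**Theorem 2.1, Fillastre & Smith [10].** *Let $k_+$ and $k_-$ be any negative numbers. Then*
$$\Phi(k_+,k_-,\cdot):\mathrm{GHMC}_0[S]\to\mathrm T[S]\times\mathrm T[S]$$
*is a real-analytic bijection with real-analytic inverse.*

We require the following classical properties of Teichmüller space.

**(T1)** $\mathrm T[S]$ is diffeomorphic to a ball. A path of metrics $g_t$ of fixed constant negative curvature has zero velocity in $\mathrm T[S]$ at $t=0$ if and only if $\dot g_0$ is a Lie derivative of $g_0$ (see [17]).

**(T2)** The point of $\mathrm T[S]$ defined by a metric depends real-analytically on the Beltrami coefficient of that metric in $L^\infty$, and therefore on the metric itself in $C^0$ (see [1]).

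**(T3)** A subset of $\mathrm T[S]$ is relatively compact if and only if the geodesic length of each $\gamma\in\Gamma$ is bounded over it (see [3] or [12]).

## 3 - Proof of result.

Fix $k_\pm$, denote $r_\pm:=|k_\pm|^{-1/2}$, and write $\Phi$ for $\Phi(k_+,k_-,\cdot)$. Let $\theta=(\rho,\tau)$ be an affine deformation. The Gauss map of the lift of $\Sigma_\pm$ is a $\rho$-equivariant local diffeomorphism into $\mathbb H^2$. Since $S$ is compact, it pulls the metric of $\mathbb H^2$ back to a complete metric, and is therefore a diffeomorphism. Let $X_\pm:\mathbb H^2\to\mathbb R^{2,1}$ be its inverse. Writing $\gamma x$ for $\rho(\gamma)x$, we have
$$X_\pm(\gamma x)=\rho(\gamma)X_\pm(x)+\tau(\gamma),\qquad dX_\pm=\pm B_\pm,\tag{1}$$
where $B_\pm$ is a symmetric, positive definite endomorphism of $T_x\mathbb H^2=x^\perp$, of determinant $r_\pm^2$. We identify $S$ with $\mathbb H^2/\rho(\Gamma)$, and define
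$$P:=X_+-X_-,\qquad B:=dP=B_++B_-,\qquad f(x):=-\langle P(x),x\rangle.$$
By (1), $P$ is $\rho$-equivariant, so that $f$ is a function over $S$. Let $\mu$ denote its minimum.

**Lemma 3.1.** *We have $\mu\geq r_++r_-$, and $P(x_0)=\mu x_0$ at every point $x_0$ where the minimum is attained. Furthermore, for all $x,y,z\in\mathbb H^2$,*
$$\langle X_+(y)-X_-(z),x\rangle\leq-\mu.\tag{2}$$

**Proof:** Since $dP$ is tangent to $\mathbb H^2$, we have $df=-\langle P,dx\rangle$. Hence
$$P=fx-\nabla f,\qquad B=f\,\mathrm{Id}-\mathrm{Hess}(f).\tag{3}$$
At $x_0$, this yields $P(x_0)=\mu x_0$ and $2\mu\geq\mathrm{Tr}(B_+)+\mathrm{Tr}(B_-)\geq2(r_++r_-)$.

Now let $c$ be a unit speed geodesic of $\mathbb H^2$ with $c(0)=x$. Since $x=\cosh(t)c(t)-\sinh(t)c'(t)$, for $t\geq0$ we have
$$\pm\frac{d}{dt}\langle X_\pm(c(t)),x\rangle=-\sinh(t)\langle B_\pm c',c'\rangle\leq0.$$
The left-hand side of (2) is thus greatest when $y=z=x$, where it equals $-f(x)$. $\square$

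For non-trivial $\gamma\in\Gamma$, let $\ell(\gamma)$ be the translation length of $\rho(\gamma)$, and let $L_\pm(\gamma)$ be the length of the corresponding closed geodesic of $\Sigma_\pm$. We compare these lengths by projecting the two geodesics onto the plane spanned by the axis of $\rho(\gamma)$, and imitating Cauchy's formula for the perimeter of a convex curve.

**Lemma 3.2.** *For every non-trivial $\gamma\in\Gamma$,*
$$\mu\,\ell(\gamma)\leq L_+(\gamma)+L_-(\gamma).\tag{4}$$

**Proof:** Write $\ell$ and $L_\pm$ for these lengths. Let $n_1,n_2,n_3$ be eigenvectors of $\rho(\gamma)$ with respective eigenvalues $e^\ell,e^{-\ell},1$. We take $n_1$ and $n_2$ future null with $\langle n_1,n_2\rangle=-1/2$, and $n_3$ of unit length. The axis of $\rho(\gamma)$ is then the unit speed geodesic
$$c(\sigma):=e^\sigma n_1+e^{-\sigma}n_2.$$

Let $\alpha_\pm(s)=X_\pm(y(s))$ be a unit speed geodesic of the lift of $\Sigma_\pm$ such that $\alpha_\pm(s+L_\pm)=\theta(\gamma)\alpha_\pm(s)$, and write
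$$\pm\alpha_\pm'=a\,n_1-b\,n_2+q\,n_3,\qquad\text{so that}\qquad ab+q^2=1.$$
The acceleration of $\alpha_\pm$ is normal to the surface, so differentiating $\langle\alpha_\pm',y\rangle=0$ gives $\pm\alpha_\pm''=\langle B_\pm y',y'\rangle y$. This vector is future timelike, and hence $a'>0$ and $b'<0$. Since $a(s+L_\pm)=e^\ell a(s)$ and $b(s+L_\pm)=e^{-\ell}b(s)$, it follows that $a$ and $b$ are both positive.

The function $\sigma:=\frac12\log(a/b)$ therefore has positive derivative, increases by $\ell$ over each period, and satisfies $an_1-bn_2=\sqrt{ab}\,c'(\sigma)$. Reparametrising each of the two geodesics by $\sigma$, we obtain
$$\pm\frac{d\alpha_\pm}{d\sigma}=w_\pm(\sigma)\,c'(\sigma)\ \ \mathrm{mod}\ n_3,\qquad\text{where}\qquad\int_0^\ell w_\pm\,d\sigma=\int_0^{L_\pm}\sqrt{ab}\,ds\leq L_\pm.$$
The difference $\delta(\sigma):=\alpha_+(\sigma)-\alpha_-(\sigma)$ satisfies $\delta(\sigma+\ell)=\rho(\gamma)\delta(\sigma)$, so that $\langle\delta,c'\rangle$ is $\ell$-periodic. Since $c''=c$, (2) yields
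$$\frac{d}{d\sigma}\langle\delta,c'\rangle=w_++w_-+\langle\delta,c\rangle\leq w_++w_--\mu.$$
Integrating over $[0,\ell]$ gives (4). $\square$

**Remark 3.1.** The inequality is sharp. When $\tau=0$, we have $X_\pm(x)=\pm r_\pm x$, and equality holds for every $\gamma$.

**Lemma 3.3.** *$\Phi$ is proper.*

**Proof:** Let $(\rho_m,\tau_m)$ be a sequence of affine deformations whose images under $\Phi$ remain in a compact set. For each $\gamma$, the lengths $L_{\pm,m}(\gamma)$ are bounded. Since $\mu_m\geq r_++r_-$, it follows from (4) that $\ell_m(\gamma)$ is bounded too. By (T3), after conjugating and extracting a subsequence, $\rho_m$ converges to the holonomy of a hyperbolic metric. For any fixed non-trivial $\gamma$, the length $\ell_m(\gamma)$ then has a positive limit, and a second application of (4) shows that $\mu_m$ is bounded.

The surfaces $\mathbb H^2/\rho_m(\Gamma)$ have bounded diameter, so we may choose minimum points $x_m$ of $f_m$ in a fixed compact subset of $\mathbb H^2$. Conjugating by translations, we suppose that $X_{+,m}(x_m)=0$. By Lemma 3.1, $X_{-,m}(x_m)=-\mu_mx_m$. Applying (2) with $(y,z)=(x_m,\gamma x_m)$ and with $(y,z)=(\gamma x_m,x_m)$, and using (1), we obtain, for all $x\in\mathbb H^2$,
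$$\mu_m\langle\rho_m(\gamma)x_m,x\rangle\leq\langle\tau_m(\gamma),x\rangle\leq-\mu_m\langle x_m,x\rangle.$$
As $\mathbb H^2$ spans $\mathbb R^{2,1}$, the sequence $\tau_m(\gamma)$ is bounded for each $\gamma$. Since $\Gamma$ is finitely generated, $(\rho_m,\tau_m)$ has a convergent subsequence. $\square$

We turn to infinitesimal rigidity. Define the cross product by $\langle a\times b,c\rangle=\det(a,b,c)$, so that the Killing fields of $\mathbb R^{2,1}$ are the maps $p\mapsto a\times p+b$. Orient $\mathbb H^2$ by $\mathrm{dArea}=\det(x,\cdot,\cdot)$. For a function $Q$ and $1$-forms $C$ and $C'$, all with values in $\mathbb R^{2,1}$, denote
$$[Q,C,C'](\xi_1,\xi_2):=\det(Q,C\xi_1,C'\xi_2)-\det(Q,C\xi_2,C'\xi_1).$$
This $2$-form is symmetric in $C$ and $C'$. When $C$ and $C'$ take values in $T\mathbb H^2$, we view them as endomorphisms, and
$$\begin{gathered}[Q,C,C']=-\langle Q,x\rangle\,[x,C,C'],\\ [x,C,C]=2\,\mathrm{Det}(C)\,\mathrm{dArea},\qquad[x,dx,C]=\mathrm{Tr}(C)\,\mathrm{dArea}.\end{gathered}\tag{5}$$

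**Lemma 3.4.** *Let $V_\pm:\mathbb H^2\to\mathbb R^{2,1}$ be smooth maps such that $\langle dV_\pm(\xi),dX_\pm(\xi)\rangle=0$ for every tangent vector $\xi$. Suppose that, for each $\gamma\in\Gamma$, there are vectors $a_\gamma$ and $b_\gamma$, the same for both signs, such that*
$$V_\pm(\gamma x)=\rho(\gamma)\big(V_\pm(x)+a_\gamma\times X_\pm(x)+b_\gamma\big).\tag{6}$$
*Then $V_\pm$ is the restriction to $X_\pm$ of a Killing field.*

**Proof:** At each point, the map $dX_\pm(\xi)\mapsto dV_\pm(\xi)$ extends uniquely from $x^\perp$ to an antisymmetric endomorphism of $\mathbb R^{2,1}$. There is thus a unique smooth map $Y_\pm$, the *rotation field*, such that $dV_\pm=Y_\pm\times dX_\pm$. It suffices to show that $Y_\pm$ is constant.

Since $dV_\pm$ is closed,
$$dY_\pm(\xi_1)\times dX_\pm(\xi_2)=dY_\pm(\xi_2)\times dX_\pm(\xi_1).\tag{7}$$
Let $(\xi_1,\xi_2)$ be an orthonormal eigenbasis of $B_\pm$, with eigenvalues $\lambda_1,\lambda_2>0$. Pairing (7) with $\xi_1$ and with $\xi_2$ shows that $dY_\pm$ takes values in $T\mathbb H^2$. Let $(C_{ij})$ be its matrix. The exterior derivative of the identity $\langle dY_\pm,x\rangle=0$ gives $C_{12}=C_{21}$, and pairing (7) with $x$ gives $\lambda_2C_{11}+\lambda_1C_{22}=0$. Consequently
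$$\mathrm{Det}(dY_\pm)=-\frac{\lambda_2}{\lambda_1}C_{11}^2-C_{12}^2\leq0,\tag{8}$$
with equality only where $dY_\pm=0$.

Now define
$$W:=Y_+-Y_-,\qquad Z:=V_+-V_--Y_+\times P,\qquad u:=-\langle W,x\rangle,\qquad\eta:=x\times W.$$
By (6) and uniqueness, $Y_\pm(\gamma x)=\rho(\gamma)(Y_\pm(x)+a_\gamma)$. It follows that $dY_\pm$, $W$ and $Z$ are $\rho$-equivariant, and that $u$ is invariant. We claim that
$$d\langle Z,dY_-\rangle=[P,dY_+,dY_-],\tag{9}$$
$$d\det(P,W,dW)=[P,dW,dW]-u\,[x,dP,dW],\tag{10}$$
$$d\big(u\det(x,W,dP)\big)=u\,[x,dP,dW]-\big(u^2\,\mathrm{Tr}(B)+\langle B\eta,\eta\rangle\big)\mathrm{dArea}.\tag{11}$$

To obtain (9), note that $dZ=W\times dX_-+P\times dY_+$, and that $[W,dX_-,dY_-]=0$ by (7).

The left-hand side of (10) is $[P,dW,dW]-[W,dP,dW]$. Since $dP$ and $dW$ take values in $T\mathbb H^2$, (10) follows from (5).

The left-hand side of (11) is
$$u\,[x,dW,dP]-u\,[W,dx,dP]+du\wedge\langle\eta,B\,\cdot\,\rangle.$$
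By (5), $[W,dx,dP]=u\,\mathrm{Tr}(B)\,\mathrm{dArea}$. For the last term, choose an oriented orthonormal basis $(\xi_1,\xi_2)$ in which the tangential component of $W$ is $w\xi_1$, so that $\eta=w\xi_2$. Since $du=-\langle W,dx\rangle$, the value of this term on $(\xi_1,\xi_2)$ is $-w\langle\eta,B\xi_2\rangle=-\langle B\eta,\eta\rangle$. This proves the claim.

The three $1$-forms differentiated in (9), (10) and (11) descend to $S$. Moreover, by (5),
$$2[P,dY_+,dY_-]+[P,dW,dW]=2f\big(\mathrm{Det}(dY_+)+\mathrm{Det}(dY_-)\big)\mathrm{dArea}.$$
Adding twice (9) to (10) and (11), and applying Stokes' Theorem, we obtain
$$\int_S\Big(-2f\,\mathrm{Det}(dY_+)-2f\,\mathrm{Det}(dY_-)+u^2\,\mathrm{Tr}(B)+\langle B\eta,\eta\rangle\Big)\mathrm{dArea}=0.\tag{12}$$
Since $f>0$ and $B$ is positive definite, (8) shows that all four terms are non-negative. They therefore vanish, and $dY_\pm=0$. $\square$

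**Remark 3.2.** Identities (10) and (11) express the positivity of the second variation of the covolume of the Fuchsian convex surface $P$ (compare [8]). Identity (9) removes the mixed term, and it is the only place where we use that $b_\gamma$ is the same for both surfaces.

The last lemma is a standard application of the implicit function theorem, which we include for completeness.

**Lemma 3.5.** *Let $\theta_t$ be a real-analytic family of affine deformations, with $t\in\mathbb R^n$ and $\theta_0=\theta$. For small $t$, the lifts of the corresponding surfaces $\Sigma_{\pm,t}$ have $\theta_t$-equivariant parametrisations $X_{\pm,t}(x)$, smooth in $(t,x)$, with $X_{\pm,0}=X_\pm$, whose induced metrics depend real-analytically on $t$ in $C^0$. In particular, $\Phi$ is real-analytic.*

**Proof:** We drop the subscript $\pm$, and let $\Gamma$ continue to act on $\mathbb H^2$ by $\rho$. Choose a smooth, compactly supported function $\chi$ over $\mathbb H^2$ whose translates under $\Gamma$ sum to $1$. The map
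$$E_t(x):=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\theta_t(\gamma)X(\gamma^{-1}x)$$
is $\theta_t$-equivariant, and $E_0=X$. For small $t$, it is a spacelike immersion, with future unit normal $N_t$, say.

For small $v\in C^{2,1/2}(S)$, let $K(t,v)\in C^{0,1/2}(S)$ be minus the determinant of the shape operator of $E_t+vN_t$. This is an algebraic expression in the first two derivatives of the immersion, so $K$ is real-analytic near $(0,0)$. The normal variation $vN_0$ changes the shape operator $A$ of $X$ to first order by $\mathrm{Hess}_g(v)-vA^2$, where $g$ is the induced metric. The partial derivative of $K$ at $(0,0)$ in the second variable is therefore
$$v\mapsto k\big(\mathrm{Tr}(A^{-1}\mathrm{Hess}_g(v))-\mathrm{Tr}(A)\,v\big).$$
Since $A$ is definite, this operator is elliptic and, by the maximum principle, injective. It has index zero, and is thus an isomorphism.

The analytic implicit function theorem now yields a real-analytic family $v_t$ with $v_0=0$ and $K(t,v_t)=k$. By elliptic regularity, $X_t:=E_t+v_tN_t$ is smooth in $(t,x)$. Its shape operator remains definite, so by the uniqueness of $\Sigma_t$, it parametrises the lift of that surface. The final assertion follows from (T2). $\square$

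**Proof of Theorem 2.1:** We first show that $D\Phi$ is everywhere injective. Let $\theta_t=(\rho_t,\tau_t)$ be a real-analytic path of affine deformations whose velocity at $t=0$ represents an element of the kernel, and let $X_{\pm,t}$ be as in Lemma 3.5. By (T1), after composing each $X_{\pm,t}$ with the lift of the flow of a vector field over $S$, we may suppose that both induced metrics are stationary at $t=0$. The fields $V_\pm:=\partial_tX_{\pm,t}|_{t=0}$ then satisfy $\langle dV_\pm(\xi),dX_\pm(\xi)\rangle=0$. Differentiating the equivariance relation yields (6), where $a_\gamma$ and $b_\gamma$ are defined by
$$\dot\rho(\gamma)p+\dot\tau(\gamma)=\rho(\gamma)(a_\gamma\times p+b_\gamma).$$

By Lemma 3.4, $V_+$ is the restriction of a Killing field $\kappa$. Moving the surfaces by the flow of $-\kappa$, and conjugating $\theta_t$ accordingly, we may suppose that $V_+=0$. By (6), $a_\gamma\times X_++b_\gamma$ then vanishes identically. Differentiating gives $a_\gamma=0$, and so $b_\gamma=0$ also. The path therefore has zero velocity, as required.

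The domain and the target of $\Phi$ have the same dimension, so $\Phi$ is a real-analytic local diffeomorphism with real-analytic local inverses. By Lemma 3.3 it is proper, and it is therefore a covering map of the connected manifold $\mathrm T[S]\times\mathrm T[S]$. Since this manifold is simply connected and $\mathrm{GHMC}_0[S]$ is connected, $\Phi$ is bijective. $\square$

## A - Bibliography.

[1] Ahlfors L., Bers L., Riemann's mapping theorem for variable metrics, *Ann. of Math.*, **72**, (1960), 385–404

[2] Barbot T., Béguin F., Zeghib A., Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space, *Ann. Inst. Fourier*, **61**, (2011), no. 2, 511–591

[3] Buser P., *Geometry and spectra of compact Riemann surfaces*, Birkhäuser, (1992)

[4] Blaschke W., Ein Beweis für die Unverbiegbarkeit geschlossener konvexer Flächen, *Gött. Nachr.*, (1912), 607–610

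[5] Bonsante F., Flat spacetimes with compact hyperbolic Cauchy surfaces, *J. Diff. Geom.*, **69**, (2005), 441–521

[6] Bonsante F., Mondello G., Schlenker J. M., A cyclic extension of the earthquake flow II, *Ann. Sci. Éc. Norm. Supér.*, **48**, (2015), no. 4, 811–859

[7] Dular B., Schlenker J. M., Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core, arXiv:2612.00396

[8] Fillastre F., Fuchsian convex bodies: basics of Brunn–Minkowski theory, *Geom. Funct. Anal.*, **23**, (2013), 295–333

[9] Fillastre F., Prosanov R., Polyhedral surfaces in flat (2+1)-spacetimes and balanced cellulations on hyperbolic surfaces, arXiv:2312.14266

[10] Fillastre F., Smith G., A note on invariant constant curvature immersions in Minkowski space, *Geom. Dedicata*, (2020), arXiv:1808.05201

[11] Goldman W., The symplectic nature of fundamental groups of surfaces, *Adv. Math.*, **54**, (1984), no. 2, 200–225

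[12] Kerckhoff S., The Nielsen realization problem, *Ann. of Math.*, **117**, (1983), 235–265

[13] Mess G., Lorentz spacetimes of constant curvature, *Geom. Dedicata*, **126**, (2007), 3–45

[14] Prosanov R., Schlenker J. M., Rigidity of anti-de Sitter (2+1)-spacetimes with convex boundary near the Fuchsian locus, arXiv:2502.01599

[15] Prosanov R., Schlenker J. M., Smith G., On (2,1)-dimensional anti-de Sitter spacetimes with convex boundary, arXiv:2610.05506

[16] Smith G., On the Weyl problem in Minkowski space, arXiv:2005.01137

[17] Tromba A. J., *Teichmüller theory in Riemannian geometry*, Birkhäuser, Basel, (1992)

[18] Weyl H., Über die Starrheit der Eiflächen und konvexen Polyeder, *Sitzungsber. Akad. Wiss. Berlin*, (1917), 250–266
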